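\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\vac}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{hy}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Karel--Li theorem on quantum vertex
algebras of Zamolodchikov--Faddeev type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
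\end{center}

\begin{abstract}
Karel and Li showed that certain weak quantum vertex algebras of
Zamolodchikov--Faddeev type are either zero or irreducible quantum vertex
algebras with a normal basis. We derive their theorem from one triangular
identity between creation and annihilation monomials. We also correct the
filtration in its statement, and we show that for a diagonal unitary
Yang--Baxter operator of their form the algebra is never zero.
\end{abstract}

\section{Introduction}

Weak quantum vertex algebras were introduced by Li \cite{Li2}, following work
of Etingof and Kazhdan \cite{EK}. Such an algebra is a quantum vertex algebra
as soon as it is nondegenerate. For an algebra given by generators and
relations, the difficulty is therefore to find its size and to prove
nondegeneracy.

In \cite{Li3}, a weak quantum vertex algebra $V(H,\cS)$ was attached to a
vector space $H$ with a bilinear form and a linear map
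$\cS(x):H\otimes H\to H\otimes H\otimes\C[[x]]$. Its generating fields obey
exchange relations of Zamolodchikov--Faddeev type. Karel and Li \cite{KL}
treated the case in which $\cS(0)$ is diagonal and given by a matrix
$\bQ=(q_{ij})$ with $q_{ij}q_{ji}=1$. Their main theorem
\cite[Theorem 4.5, Corollary 4.8]{KL} says that if $V(H,\cS)\ne0$, then it is
an irreducible quantum vertex algebra, its associated graded algebra is the
algebra $V_\bQ$ with constant relations, and $\cS(x)$ is a unitary solution of
the quantum Yang--Baxter equation.

Their proof goes as follows. The associative algebra behind $V_\bQ$ is written
as an iterated smash product of Weyl and Clifford algebras, and the module
theory of smash products shows that $V_\bQ$ is irreducible. This property is
lifted to $V(H,\cS)$ by results on filtered nonlocal vertex algebras.
Nondegeneracy then comes from the theorem of \cite{Li3} on irreducible algebras
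of countable dimension. The later accounts known to us quote the result
\cite{Li4} or reuse the lifting argument \cite[Theorem 4.10]{LTW}.

The proof in this paper rests on one identity. Give the generators weight
$\frac12$. To each normally ordered creation monomial $M$ we attach an
annihilation monomial $M^*$, and we check from the defining relations that
\[
M^*N\vac=\delta_{M,N}\,c_M\vac,\quad c_M\ne0,\qquad\text{whenever }
\wt N\le\wt M .
\]
Thus $M^*$ extracts a leading coefficient from a combination of normal
vectors. The normal basis, irreducibility and uniqueness follow at once, and
nondegeneracy follows by applying $M^*$ to one factor of a tensor. The constant
case needs no separate treatment, and we use neither smash products, nor
Schur's lemma, nor the density theorem. We quote only two general results, both
also used in \cite{KL}: the existence of the weak quantum vertex algebra
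structure on $V(H,\cS)$, and the criterion mentioned in the first paragraph.

Several ingredients are borrowed. Filtering by mode numbers in order to replace
$\cS(x)$ by $\cS(0)$ is the idea of \cite{KL}. Lowering a vector to the vacuum
is the classical proof that a Fock space is irreducible. The use of weak
associativity in Lemma \ref{lnondeg} follows \cite{Li1,Li3}, which build on
arguments of Dong--Lepowsky, Dong--Mason and \cite{EK}.

One assertion of \cite{KL} needs a correction. The generators have degree $1$
there, and with that choice the associated graded algebra agrees with $V_\bQ$
only as a vector space. The isomorphism of algebras holds for weight $\frac12$.
Both facts are proved below (Theorem \ref{tmain} and Remark \ref{rfiltration}).

Section 2 contains definitions and two lemmas on nonlocal vertex algebras. The
identity above is proved in Section 3, which does not use vertex algebras. In
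Section 4 we deduce the main theorem and then prove nonvanishing for diagonal
$\cS(x)$, which includes the second main result of \cite{KL}.

\section{Two lemmas on nonlocal vertex algebras}

This section fixes the terminology, which is that of \cite{KL}, and draws the
consequences of weak associativity that we need. All vector spaces are over
$\C$, and binomials are expanded in nonnegative powers of the second summand.

A \emph{nonlocal vertex algebra} consists of a space $V$, a vector $\vac\in V$
and a linear map $Y:V\to\Hom(V,V((x)))$, $Y(v,x)=\sum_nv_nx^{-n-1}$. One
requires $Y(\vac,x)=1$, $Y(v,x)\vac\in v+xV[[x]]$, and weak associativity: for
$u,v,w\in V$ and all large $k$,
\begin{equation}\label{eassoc}
(x_0+x)^kY(Y(u,x_0)v,x)w=(x_0+x)^kY(u,x_0+x)Y(v,x)w .
\end{equation}
It is \emph{irreducible} if $V\ne0$ and no proper nonzero subspace is stable
under all the $v_n$. It is \emph{nondegenerate} if all the maps
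\begin{align*}
Z_n:V^{\otimes n}\otimes\C((x_1))\cdots((x_n))&\to V((x_1))\cdots((x_n)),\\
v^1\otimes\cdots\otimes v^n\otimes f&\mapsto fY(v^1,x_1)\cdots Y(v^n,x_n)\vac
\end{align*}
are injective. It is a \emph{weak quantum vertex algebra} if for each pair
$u,v\in V$ there is a tensor
$\sum_iv^i\otimes u^i\otimes f_i(x)\in V\otimes V\otimes\C((x))$ such that, for
large $k$,
\begin{equation}\label{elocal}
(x_1-x_2)^k\Big(Y(u,x_1)Y(v,x_2)
-\sum_if_i(x_2-x_1)Y(v^i,x_2)Y(u^i,x_1)\Big)=0 .
\end{equation}
In a \emph{quantum vertex algebra} these tensors are the values
$\cS(x)(v\otimes u)$ of a \emph{unitary rational quantum Yang--Baxter
operator}, that is, of a linear map with
\begin{equation}\label{eybe}
\begin{gathered}
\cS(x)\cS^{21}(-x)=1,\\
\cS^{12}(x)\cS^{13}(x+z)\cS^{23}(z)=\cS^{23}(z)\cS^{13}(x+z)\cS^{12}(x).
\end{gathered}
\end{equation}
This map must also satisfy $[\mathcal D\otimes1,\cS(x)]=-\cS'(x)$, where
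$\mathcal Dv=v_{-2}\vac$, and
$\cS(z)(Y(x)\otimes1)=(Y(x)\otimes1)\cS^{23}(z)\cS^{13}(z+x)$, where
$Y(x)(u\otimes v)=Y(u,x)v$.

Our first quoted result is \cite[Proposition 1.11]{EK}, in the form given in
\cite[Theorem 5.11]{Li2} and \cite[Proposition 2.6]{Li4}.

\begin{prop}\label{pek}
In a nondegenerate weak quantum vertex algebra $V$, the tensor in
\eqref{elocal} is determined by $u$ and $v$, and the resulting map
$V\otimes V\to V\otimes V\otimes\C((x))$ makes $V$ a quantum vertex algebra.
\end{prop}

The next lemma is standard (cf.\ \cite[Section 2]{KL}).

\begin{lem}\label{literate}
Let $V$ be a nonlocal vertex algebra generated by a subset $T$.
\begin{enumerate}
\item[(a)] For $u,v,w\in V$, the vector $(u_mv)_nw$ is a linear combination of
vectors $u_pv_qw$ with $p+q=m+n$.
\item[(b)] The vectors $a^1_{m_1}\cdots a^r_{m_r}\vac$, with $r\ge0$ and
$a^i\in T$, span $V$.
\item[(c)] A linear map $\psi$ from $V$ to a nonlocal vertex algebra is a
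homomorphism if $\psi(\vac)=\vac$ and $\psi(a_mw)=\psi(a)_m\psi(w)$ for all
$a\in T$, $w\in V$, $m\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The series $Y(Y(u,x_0)v,x)w$ lies in $V((x))((x_0))$, a vector space over the
field $\C((x))((x_0))$. So for large $k$ we may divide in \eqref{eassoc}:
\begin{equation}\label{eiterate}
Y(Y(u,x_0)v,x)w=(x+x_0)^{-k}\Big((x_0+x)^kY(u,x_0+x)Y(v,x)w\Big).
\end{equation}
Comparing total degrees in $x_0,x$ gives (a). By (a) and induction on $r$, the
span in (b) is a subalgebra, so it is $V$. For (c), suppose that
$\psi Y(v,x)=Y(\psi(v),x)\psi$. Apply $\psi$ to \eqref{eiterate} with $u\in T$
and with $k$ large enough for both algebras. This gives the same property for
each $u_mv$. It holds for $v=\vac$, hence for all $v$ by (b).
\end{proof}

\begin{lem}\label{lnondeg}
Let $V$ be a nonzero nonlocal vertex algebra. Suppose that for every vector
space $U$ and every nonzero $t\in V\otimes U$ there is a product $P$ of
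operators $v_m$ with $0\ne(P\otimes1)t\in\vac\otimes U$. Then $V$ is
nondegenerate.
\end{lem}

\begin{proof}
Take $U=V\otimes\C((x))\subset V((x))$ and define $Z:V\otimes U\to V((x))$ by
$Z(v\otimes w\otimes f)=f(x)Y(v,x)w$. If $\sum_jv^j\otimes w^j\otimes f_j$ is in
$\ker Z$, then for $u\in V$ and large $k$,
\begin{align*}
&(x_0+x)^k\sum_jf_j(x)Y(Y(u,x_0)v^j,x)w^j\\
&\qquad=(x_0+x)^kY(u,x_0+x)\sum_jf_j(x)Y(v^j,x)w^j=0 .
\end{align*}
Cancelling $(x_0+x)^k$ in $V((x))((x_0))$, we see that $\ker Z$ is stable under
every $u_m\otimes1$. Since $Z$ is injective on $\vac\otimes U$, the hypothesis
gives $\ker Z=0$.

We now use induction on $n$, starting from the injection $Z_0:\C\to V$,
$1\mapsto\vac$. Fix a basis $\{e^\alpha\}$ of $V$. An element of $\ker Z_n$ is a
finite relation
\[
\sum_{\alpha,\beta}f_{\alpha\beta}\,Y(e^\alpha,x_1)E_\beta=0,\qquad
E_\beta=Y(e^{\beta_2},x_2)\cdots Y(e^{\beta_n},x_n)\vac .
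\]
The coefficient $w^\alpha$ of a fixed monomial in $x_2,\dots,x_n$ in
$\sum_\beta f_{\alpha\beta}E_\beta$ is a finite sum, so it lies in
$V\otimes\C((x_1))$. The relation says that
$Z(\sum_\alpha e^\alpha\otimes w^\alpha)=0$. Hence
$\sum_\beta f_{\alpha\beta}E_\beta=0$ for every $\alpha$. Taking the coefficient
of each power of $x_1$ and using the injectivity of $Z_{n-1}$, we get
$f_{\alpha\beta}=0$.
\end{proof}

\section{Vacuum modules and normal bases}

This section contains the main computation. Throughout, $H$ is a vector space
with a bilinear form $\la\cdot,\cdot\ra$, and
$\cS(x):H\otimes H\to H\otimes H\otimes\C[[x]]$ is a linear map.

\begin{de}[\cite{Li3}]
An \emph{$(H,\cS)$-module} is a space $V$ with fields
$a(x)=\sum_ma(m)x^{-m-1}\in\Hom(V,V((x)))$, linear in $a\in H$, such that
\begin{equation}\label{ezf}
a(x_1)b(x_2)-\sum_if_i(x_2-x_1)b^i(x_2)a^i(x_1)
=\la a,b\ra\,x_2^{-1}\delta(x_1/x_2),
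\end{equation}
where $\cS(x)(b\otimes a)=\sum_ib^i\otimes a^i\otimes f_i(x)$. It is a
\emph{vacuum module} if it is generated by a given vector $\vac$ with
$a(m)\vac=0$ for all $a\in H$, $m\ge0$.
\end{de}

We assume the following for the rest of the paper.

\begin{hy}\label{hyp}
There are a basis $B$ of $H$, a map $a\mapsto a^*$ from $B$ to $B$, and scalars
$q(a,b)$, such that for all $a,b\in B$,
\[
\cS(0)(b\otimes a)=q(a,b)\,b\otimes a,\qquad q(a^*,a)=q(a,a),
\]
and $\la a^*,b\ra\ne0$ exactly when $b=a$.
\end{hy}

\begin{example}\label{exkl}
The setting of \cite[Theorem 4.5]{KL} is the following. Let $\bQ=(q_{ij})$ be a
complex $l\times l$ matrix with $q_{ij}q_{ji}=1$. Let
$B=\{u^{(i)},v^{(i)}\mid1\le i\le l\}$, where the only nonzero pairings are
$\la u^{(i)},v^{(i)}\ra=1$ and $\la v^{(i)},u^{(i)}\ra=-q_{ii}$, and let
\[
q(u^{(i)},u^{(j)})=q(v^{(i)},v^{(j)})=q_{ij},\qquad
q(u^{(i)},v^{(j)})=q(v^{(i)},u^{(j)})=q_{ji}.
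\]
The higher coefficients of $\cS(x)$ are arbitrary. Hypothesis \ref{hyp} holds,
with $*$ exchanging $u^{(i)}$ and $v^{(i)}$.\footnote{In the statement of
\cite[Theorem 4.5]{KL}, unlike elsewhere in that paper, $q(u^{(i)},v^{(j)})$ is
printed as $q_{ij}$. Hypothesis \ref{hyp} covers this reading too. If
$V(H,\cS)\ne0$, unitarity (Theorem \ref{tmain}) then forces $q_{ij}=q_{ji}$, so
it gives no further cases.} The universal vacuum module for the constant map
$\cS(0)$ is what \cite{KL} calls $V_\bQ$.
\end{example}

A \emph{mode} is a symbol $a(m)$ with $a\in B$ and $m\in\Z$. Its \emph{weight}
is
\[
\wt a(m)=-m-\tfrac12 .
\]
Modes of positive weight are \emph{creation modes}, and the others are
\emph{annihilation modes}. A \emph{monomial} is a word in the modes, possibly
empty, and its weight is the sum of the weights of its factors. For $\xi=a(m)$
and $\eta=b(n)$ put $q(\xi,\eta)=q(a,b)$ and
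$\la\xi,\eta\ra=\delta_{m+n+1,0}\la a,b\ra$. Thus $\la\xi,\eta\ra=0$ unless
$\wt\xi+\wt\eta=0$.

Let $V$ be a nonzero vacuum module, and take the coefficient of
$x_1^{-m-1}x_2^{-n-1}$ in \eqref{ezf}. A term $x_2^sx_1^t$ of $f_i(x_2-x_1)$
contributes $b^i(n+s)a^i(m+t)$. So for $w\in V$,
\begin{equation}\label{emodes}
\xi\eta w=q(\xi,\eta)\,\eta\xi w+\la\xi,\eta\ra w
+\sum\lambda_{\eta'\xi'}\,\eta'\xi'w ,
\end{equation}
where the sum has finitely many nonzero terms, and in each of them
$\wt\xi'\le\wt\xi$ and $\wt\eta'\le\wt\eta$, with at least one inequality
strict.

For $d\in\frac12\Z$ let $V_d$ be the span of the vectors $N\vac$, where $N$ is a
monomial in creation modes with $\wt N\le d$. Then $V_d=0$ for $d<0$, and
$V_0=\C\vac$.

\begin{lem}\label{lweight}
For every mode $\xi$ we have $\xi V_d\subset V_{d+\wt\xi}$. Hence
$V=\bigcup_dV_d$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d<0$ being trivial. For creation modes the
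claim holds by definition. Let $\wt\xi<0$. As $\xi\vac=0$, it suffices to treat
$\xi\eta w$, where $\eta$ is a creation mode and $w\in V_e$ with
$e=d-\wt\eta<d$. The scalar term in \eqref{emodes} vanishes unless
$e=d+\wt\xi$. Every other term is a multiple of some $\eta'\xi'w$ with
$\wt\xi'\le\wt\xi$ and $\wt\eta'\le\wt\eta$. By induction
$\xi'w\in V_{e+\wt\xi}$. Since $e+\wt\xi<d$, induction applies again and gives
$\eta'\xi'w\in V_{d+\wt\xi}$.
\end{proof}

The modes therefore act on $\Gr V=\bigoplus_dV_d/V_{d-1/2}$, each with degree
equal to its weight. On this space \eqref{emodes} becomes
\begin{equation}\label{egr}
\xi\eta=q(\xi,\eta)\,\eta\xi+\la\xi,\eta\ra .
\end{equation}
In other words, $\Gr V$ is a vacuum $(H,\cS(0))$-module, generated by the class
$\bar\vac\ne0$ of $\vac$.

Fix any total order on the creation modes. A monomial $M=\xi_1\cdots\xi_r$ in
creation modes is \emph{normal} if $\xi_1\ge\cdots\ge\xi_r$ and a factor $\xi$
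is repeated only when $q(\xi,\xi)=1$. We then call $M\vac$ a \emph{normal
vector}. Put
\[
a(m)^*=a^*(-m-1),\qquad M^*=\xi_r^*\cdots\xi_1^* .
\]
Then $\wt M^*=-\wt M$. For creation modes $\xi,\eta$ we have
$\la\xi^*,\eta\ra\ne0$ exactly when $\eta=\xi$.

\begin{prop}\label{pkey}
The normal vectors span $V$. There are scalars $c_M\ne0$ such that for all
normal monomials $M,N$ with $\wt N\le\wt M$,
\begin{equation}\label{ekey}
M^*N\vac=\delta_{M,N}\,c_M\vac .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{egr}, creation modes satisfy $\xi\eta=q(\xi,\eta)\eta\xi$ on $\Gr V$.
In particular $\xi^2=0$ there unless $q(\xi,\xi)=1$. So the normal vectors of
weight $d$ span $V_d$ modulo $V_{d-1/2}$, and the first claim follows by
induction on $d$.

By Lemma \ref{lweight}, $M^*N\vac\in V_{\wt N-\wt M}$. This space is zero if
$\wt N<\wt M$. If $\wt N=\wt M$, it is $V_0$, which is also the degree zero part
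of $\Gr V$. So we may compute in $\Gr V$.

Let $\xi$ be a creation mode, and move $\xi^*$ to the right through $N$ by
\eqref{egr}. If $\xi$ is not a factor of $N$, we get $\xi^*N\bar\vac=0$.
Otherwise we get $cN'\bar\vac$, where $c\in\C$ and $N'$ is the normal monomial
obtained by deleting one $\xi$. If $\xi$ is the first factor of $N$ and occurs
$k$ times, then, with $q=q(\xi^*,\xi)=q(\xi,\xi)$,
\[
c=(1+q+\cdots+q^{k-1})\la\xi^*,\xi\ra=k\la\xi^*,\xi\ra\ne0,
\]
because $k=1$ or $q=1$. Iterating, $M^*M\bar\vac$ is a nonzero multiple of
$\bar\vac$, while $M^*N\bar\vac=0$ unless $N$ contains all the factors of $M$,
counted with multiplicity. Since $\wt N=\wt M$ and creation modes have positive
weight, this forces $N=M$.
\end{proof}

\begin{coro}\label{cbasis}
The normal vectors form a basis of $V$, and $V$ is an irreducible
$(H,\cS)$-module. Any two nonzero vacuum $(H,\cS)$-modules are isomorphic by a
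map preserving $\vac$.
\end{coro}

\begin{proof}
Let $U$ be a vector space, and let $t=\sum_NN\vac\otimes u_N$ be a finite sum
over normal monomials, with the $u_N\in U$ not all zero. Choose $M$ of largest
weight with $u_M\ne0$. By \eqref{ekey},
\begin{equation}\label{eextract}
(M^*\otimes1)\,t=c_M\vac\otimes u_M\ne0 .
\end{equation}
For $U=\C$ this shows that the normal vectors are linearly independent and that
every nonzero submodule contains $\vac$.

Let $(V',\vac')$ be another nonzero vacuum module. The submodule of $V\oplus V'$
generated by $(\vac,\vac')$ is a nonzero vacuum module, hence irreducible. Its
projections onto $V$ and $V'$ are therefore isomorphisms.
\end{proof}

\section{The quantum vertex algebras $V(H,\cS)$ and $V_{\bQ(x)}$}

We now combine the two preceding sections, and afterwards specialize to diagonal
$\cS(x)$. Let $V(H,\cS)$ be the universal vacuum module, that is, the one that
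maps to every vacuum module, with $\vac$ going to $\vac$. By Corollary
\ref{cbasis}, it is the unique nonzero vacuum module if there is one, and it is
zero otherwise. Its vertex operators come from our second quoted result.

\begin{prop}[{\cite[Proposition 2.18]{Li3}}]\label{pli}
If $a\mapsto a(-1)\vac$ embeds $H$ in the universal vacuum module $V(H,\cS)$,
then $V(H,\cS)$ has exactly one weak quantum vertex algebra structure with
vacuum $\vac$ and $Y(a(-1)\vac,x)=a(x)$ for $a\in H$.
\end{prop}

If $V(H,\cS)\ne0$, the assumption holds by Corollary \ref{cbasis}, and we
identify $a$ with $a(-1)\vac$. In the setting of Example \ref{exkl}, the
following is the theorem of Karel and Li, with the filtration corrected.

\begin{thm}\label{tmain}
Assume Hypothesis \ref{hyp}, and suppose that $V=V(H,\cS)$ is not zero.
\begin{enumerate}
\item[(1)] $V$ is an irreducible nondegenerate quantum vertex algebra, and the
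normal vectors form a basis of it.
\item[(2)] $\cS(x)$ is a unitary rational quantum Yang--Baxter operator on $H$.
\item[(3)] Let $K$ be a nonzero nonlocal vertex algebra generated by the image
of a linear map $\phi:H\to K$. If the fields $a(x)=Y(\phi(a),x)$ satisfy
\eqref{ezf}, then $\phi$ extends to an isomorphism $V\to K$.
\item[(4)] The products of $V$ make $\Gr V$ a nonlocal vertex algebra isomorphic
to $V(H,\cS(0))$. In Example \ref{exkl}, $\Gr V\cong V_\bQ$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The basis and irreducibility are given by Corollary \ref{cbasis}. Formula
\eqref{eextract} is the hypothesis of Lemma \ref{lnondeg}. So $V$ is
nondegenerate, and Proposition \ref{pek} applies.

(2) Multiplying \eqref{ezf} by $x_1-x_2$ gives \eqref{elocal} for the pair
$a,b$, with the tensor $\cS(x)(b\otimes a)$. By uniqueness of this tensor, the
Yang--Baxter operator of $V$ restricts to $\cS(x)$ on $H\otimes H$. Thus
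$\cS(x)$ inherits \eqref{eybe}.

(3) By Lemma \ref{literate}(b), $K$ is a nonzero vacuum module. Corollary
\ref{cbasis} gives a module isomorphism $V\to K$ preserving $\vac$. It extends
$\phi$, and it is a homomorphism by Lemma \ref{literate}(c).

(4) We first show that $v_nV_e\subset V_{d+e-n-1}$ for $v\in V_d$. It suffices to
take $v=N\vac$ and $d=\wt N$, and we use induction on the length of $N$. The
case $v=\vac$ is clear. If the claim holds for $v$, and $w\in V_e$, then by
Lemmas \ref{literate}(a) and \ref{lweight},
\[
(a(m)v)_nw\in\sum_{p+q=m+n}a(p)V_{d+e-q-1}\subset V_{(d-m-1/2)+e-n-1}.
\]
This is the claim for $a(m)v$.

So the $n$-th product induces a product on $\Gr V$, taking degrees $d,e$ to
degree $d+e-n-1$. Truncation and the axioms for $\bar\vac$ are inherited. So is
\eqref{eassoc}, because each of its coefficients is a linear relation among
vectors $u_pv_qw$ and $(u_pv)_qw$ with a fixed value of $p+q$, and hence is
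homogeneous. The classes in $V_{1/2}/V_0$ of the elements of $H$ generate
$\Gr V$, and their modes satisfy \eqref{egr}. In particular
$V(H,\cS(0))\ne0$. Now apply (3) to the pair $(H,\cS(0))$, with $K=\Gr V$.
\end{proof}

\begin{rem}\label{rfiltration}
In \cite{KL}, part (4) is stated for the filtration $F$ in which $F_n$ is spanned
by the vectors $a^1(m_1)\cdots a^r(m_r)\vac$ with $-\sum m_i\le n$. Thus $a(m)$
has degree $-m$, and the scalar term in \eqref{emodes} has lower degree than
$\xi\eta$. The proof of Lemma \ref{lweight} and the first paragraph of the proof
of Proposition \ref{pkey} still apply. They show that $F_n$ is spanned by the
normal vectors of degree at most $n$, and these are independent by Corollary
\ref{cbasis}. So matching normal vectors identifies $\Gr_FV$ with $V_\bQ$ as a
vector space.

On $\Gr_FV$, however, all modes satisfy $\xi\eta=q(\xi,\eta)\eta\xi$. The
annihilation modes then act as zero. For instance, $u^{(i)}_0v^{(i)}=\vac$
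vanishes in $F_1/F_0$. The part of positive degree is thus a proper nonzero
submodule, and $\Gr_FV$ is not isomorphic to $V_\bQ$ as a nonlocal vertex
algebra, even when $\cS(x)=1$. This is why the weights are shifted by $\frac12$.
\end{rem}

The main theorem is now proved. It remains to see that its assumption
$V\ne0$ holds in the diagonal case.

\begin{de}[{\cite[Definition 4.7]{KL}}]
Let $\bQ(x)=(q_{ij}(x))$ be an $l\times l$ matrix over $\C[[x]]$ with
$q_{ij}(x)q_{ji}(-x)=1$, and take $H$ as in Example \ref{exkl} for $\bQ(0)$. For
$a\in\{u^{(i)},v^{(i)}\}$ and $b\in\{u^{(j)},v^{(j)}\}$, let $\cS(x)$ multiply
$b\otimes a$ by $q_{ij}(x)$ if both are $u$'s or both are $v$'s, and by
$q_{ji}(-x)$ otherwise. Set $V_{\bQ(x)}=V(H,\cS)$.
\end{de}

Hypothesis \ref{hyp} holds, and \eqref{ezf} reads
\begin{equation}\label{ediag}
\begin{gathered}
u^{(i)}(x_1)u^{(j)}(x_2)=q_{ij}(x_2-x_1)u^{(j)}(x_2)u^{(i)}(x_1),\\
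v^{(i)}(x_1)v^{(j)}(x_2)=q_{ij}(x_2-x_1)v^{(j)}(x_2)v^{(i)}(x_1),\\
u^{(i)}(x_1)v^{(j)}(x_2)-q_{ji}(x_1-x_2)v^{(j)}(x_2)u^{(i)}(x_1)
=\delta_{ij}x_2^{-1}\delta(x_1/x_2).
\end{gathered}
\end{equation}
The relation for the pair $v^{(j)},u^{(i)}$ follows from the last line on
exchanging $x_1$ and $x_2$ and multiplying by $-q_{ij}(x_1-x_2)$.

The next result appears in \cite[Theorem 4.9]{KL} and
\cite[Proposition 4.5]{Li4} under factorization assumptions on $\bQ(x)$. Our
proof adapts the twisting by pseudo-automorphisms used in \cite{KL}, but places
the twist in a separate tensor factor, in the manner of Klein factors.

\begin{thm}
For every $\bQ(x)$ as above, $V_{\bQ(x)}\ne0$. Hence $V_{\bQ(x)}$ is an
irreducible quantum vertex algebra with a normal basis, and
$\Gr V_{\bQ(x)}\cong V_{\bQ(0)}$. It is, up to isomorphism, the only nonzero
nonlocal vertex algebra with generators whose fields satisfy \eqref{ediag}.
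\end{thm}

\begin{proof}
By Theorem \ref{tmain} it suffices to exhibit a nonzero vacuum module. Put
$\epsilon_{ii}=q_{ii}(0)=\pm1$, and $\epsilon_{ij}=1$ for $i\ne j$. Let $W_i$ be
the polynomial algebra (if $\epsilon_{ii}=1$) or the exterior algebra (if
$\epsilon_{ii}=-1$) on generators $\beta_i(m),\gamma_i(m)$ with $m<0$. These act
by left multiplication, and for $m\ge0$ we set
\[
\beta_i(m)=\partial/\partial\gamma_i(-m-1),\qquad
\gamma_i(m)=-\epsilon_{ii}\,\partial/\partial\beta_i(-m-1).
\]
On the ordinary tensor product $W=W_1\otimes\cdots\otimes W_l$, the free fields
$\beta_i(x),\gamma_i(x)$ satisfy \eqref{ediag} for the constant matrix
$(\epsilon_{ij})$.

The missing factor $r_{ij}(x)=\epsilon_{ij}q_{ij}(x)$ can be written as
$p_{ij}(-x)/p_{ji}(x)$ with units $p_{ij}(x)\in\C[[x]]$. Indeed, take
$p_{ij}(x)=r_{ij}(-x)$ for $i<j$, take $p_{ij}(x)=1$ for $i>j$, and let
$p_{ii}(x)$ be the square root of $r_{ii}(-x)$ with constant term $1$.

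Let $R$ be the polynomial ring in variables $t_{j,n}$ ($1\le j\le l$, $n\ge0$)
with the $t_{j,0}$ inverted, and put $t_j(y)=\sum_nt_{j,n}y^n$. Define algebra
maps $\Phi_i(x):R\to R[[x]]$ by $t_j(y)\mapsto p_{ij}(x-y)t_j(y)$. On generators
one sees that $\Phi_i(x_1)$ and $\Phi_j(x_2)$ commute and that $\Phi_i(0)$ is
invertible. So $e_i(x)=t_i(x)\Phi_i(x)$ is a unit of $(\End R)[[x]]$, and
\begin{align*}
e_i(x_1)e_j(x_2)&=p_{ij}(x_1-x_2)\,t_i(x_1)t_j(x_2)\Phi_i(x_1)\Phi_j(x_2)\\
&=r_{ij}(x_2-x_1)\,e_j(x_2)e_i(x_1).
\end{align*}
The inverses $e_i(x_1)^{-1}$ and $e_j(x_2)^{-1}$ obey the same exchange
relation, and
\[
e_i(x_1)e_j(x_2)^{-1}=r_{ji}(x_1-x_2)\,e_j(x_2)^{-1}e_i(x_1).
\]
Consider the fields
\[
u^{(i)}(x)=\beta_i(x)\otimes e_i(x),\qquad
v^{(i)}(x)=\gamma_i(x)\otimes e_i(x)^{-1}
\]
on $W\otimes R$. They satisfy the first two lines of \eqref{ediag}, and the left
side of the third line is
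\[
\delta_{ij}x_2^{-1}\delta(x_1/x_2)\otimes e_i(x_1)e_j(x_2)^{-1}
=\delta_{ij}x_2^{-1}\delta(x_1/x_2).
\]
Each of these fields sends $1\otimes1$ to a power series in $x$. So $1\otimes1$
generates a nonzero vacuum module.
\end{proof}

\end{document}
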